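\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}

\title[Curves with isomorphic simple Jacobians]
{Galois covers over finite fields, and curves with isomorphic simple Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prasad proved that two quotients of a Galois cover of curves have isomorphic Jacobians if the corresponding permutation modules are isomorphic over $\Z$. We show that over a finite field an isomorphism over $\Z[1/N]$, modulo submodules of genus zero, is enough under conditions on Frobenius. For $p\equiv 7 \pmod{12}$ we deduce that in every even genus $g\ge 8$ there are non-isomorphic curves over $\Fb$ with the same simple Jacobian. For every odd $p$ we obtain arbitrarily many curves over $\Fb$, of arbitrarily large genus, with the same simple Jacobian.
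\end{abstract}

\maketitle

A curve $C$ is determined by its Jacobian $J(C)$ together with the principal polarization, but not always by $J(C)$ alone. Prasad [15] found a group theoretic source of examples in large genus. He proved that if a finite group $G$ acts on a complex curve $X$, and if $\Z[G/H_1]\cong\Z[G/H_2]$ as $G$-modules, then $J(X/H_1)\cong J(X/H_2)$. This hypothesis is hard to satisfy with non-conjugate subgroups, and Prasad relied on an example of Scott [17] in ${\rm PSL}_2(\F_{29})$. Arapura, Katz, McReynolds and Solapurkar [1] extended the construction to higher dimension, and Sutherland [21] studied weaker forms of the hypothesis. The argument in [15] that the curves themselves are not isomorphic is transcendental, and Remark 1 of that paper raises the question of what can be done over $\Fb$.

The Jacobians obtained from Scott's example split once the genus is large, because the permutation representation has several nontrivial rational constituents. As far as we know, the published examples with \emph{simple} Jacobians have genus at most $4$; see Lange [11], Ciliberto and van der Geer [4], and Howe [7]. Arbitrarily large sets of curves with one simple Jacobian were found by Howe [6] over finite fields in genus $2$ and $3$, and by Rotger [16] over the complex numbers in genus $2$. In higher genus, Smith [20] and Mestre [13] constructed curves whose simple Jacobians are isogenous. We prove the following two theorems.

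\begin{theorem}\label{even}
Let $p\equiv 7\pmod{12}$ be a prime, and let $g\ge 8$ be even. There are two non-isomorphic curves of genus $g$ over $\Fb$ whose Jacobians are simple and isomorphic.
\end{theorem}

\begin{theorem}\label{many}
Let $p$ and $d$ be odd primes, let $\ell$ be a prime modulo which $p$ has order $d$, and let $n\ge 3$ be odd. There are $d$ pairwise non-isomorphic curves of genus $(\ell-1)(n\ell-2)/2$ over $\Fb$ whose Jacobians are simple and all isomorphic.
\end{theorem}

By Zsigmondy's theorem such an $\ell$ exists for all $p$ and $d$. So in each odd characteristic both the number of curves and their genus can be as large as we please. The genus can also be odd: for odd $p\equiv 2,4\pmod 7$ we get three curves of genus $57$.

Both results come from Theorem \ref{crit}, a form of Prasad's theorem over finite fields in which the modules need only be isomorphic away from a finite set of primes. The defect at those primes is removed by strong approximation in the endomorphism algebra of the Jacobian. Strong approximation was used in this way by Deligne for products of supersingular elliptic curves; see [19]. It needs a noncommutative endomorphism algebra, and most of our work goes into producing Jacobians which have one and are nevertheless simple.

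Our curves are cyclic covers of the line built from isogenies of elliptic curves, which Mestre [12] used earlier to construct real multiplications. We select suitable members of a family by computing its monodromy, as Chavdarov [3] did. All curves are smooth, projective and geometrically connected.

\section{Isomorphism of Jacobians}

Let $X$ be a curve over a finite field $\F_q$ of characteristic $p$, with Frobenius morphism $\Phi$. Let $G$ be a finite Galois stable group of automorphisms of $X$ over $\Fb$, so that $\Phi\circ \gamma=\varphi(\gamma)\circ\Phi$ defines an automorphism $\varphi$ of $G$. To a subgroup $H$ we attach a $G$-module $L$ of one of the two forms
$$L=\Z[G/H],\qquad L=\Z[G/H]/\Z[G/K].$$
In the second form, $K\supset H$ is a subgroup such that $X/K$ has genus zero, and a coset of $K$ is identified with the sum of the cosets of $H$ inside it.

A $G$-map $\alpha:L\to L'$ between two such modules induces a homomorphism
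$$J(\alpha):J(X/H)\longrightarrow J(X/H').$$
For permutation modules this is standard [15], [10]: the map sending $H$ to $\sum n_\gamma\, \gamma H'$ gives the correspondence $Hx\mapsto\sum n_\gamma\, H'\gamma^{-1}x$. In general $\alpha$ lifts to a map of permutation modules, because $H^1(H,\Z[G/K'])=0$. Two lifts differ by a map into $\Z[G/K']$, whose effect on Jacobians factors through $J(X/K')=0$. So $J(\alpha)$ is well defined, additive in $\alpha$, and compatible with composition. The formula also shows that
\begin{equation}\label{frob}
\Phi\circ J(\alpha)=J(\varphi\alpha\varphi^{-1})\circ\Phi.
\end{equation}

Let $d\ge2$, and suppose that $\varphi^d$ preserves $H$, and also $K$ if it is present. Put $H_j=\varphi^j(H)$ and $X_j=X/H_j$, and let $L_j$ be the corresponding module. The $X_j$ are conjugate curves over $\F_{q^d}$, of genus $g$ say. We have additive bijections $\varphi:L_j\to L_{j+1}$ and isogenies $\Phi:J(X_j)\to J(X_{j+1})$ of $p$-power degree. The Frobenius endomorphism of $J(X_0)$ over $\F_{q^d}$ is $\pi=\Phi^d$.

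\begin{theorem}\label{crit}
Let $N$ be a positive integer prime to $p$, and let $\alpha:L_1[1/N]\to L_0[1/N]$ be an isomorphism of $G$-modules. Put $\psi=J(\alpha)\circ\Phi$. If $N>1$, assume the following.
\begin{enumerate}
\item[(a)] $(\alpha\varphi)^d=(-1)^{d-1}\varphi^d$ on $L_0[1/N]$.
\item[(b)] $\Q[\psi]$ is a field of degree $2g$, and $\Q[\pi]$ is a totally imaginary subfield of degree $2g/d$.
\item[(c)] For each prime $\ell\mid N$, the Tate module $T_\ell J(X_0)$ has an automorphism which commutes with $\pi$ and has determinant $\pi$ over $\Q[\pi]\otimes\Q_\ell$.
\end{enumerate}
Then $J(X_0),\dots,J(X_{d-1})$ are isomorphic abelian varieties over $\Fb$.
\end{theorem}

The case $N=1$, $L=\Z[G/H]$ is Prasad's criterion. Given (b), condition (c) holds whenever $\pi$ has a $d$-th root in $\Z_\ell[\pi]$, since $T_\ell J(X_0)\otimes\Q$ is free of rank $d$ over $\Q[\pi]\otimes\Q_\ell$.

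\begin{proof}
By conjugation it suffices to show that $J(X_0)\cong J(X_1)$. If $N=1$, then $J(\alpha)$ is an isomorphism, so let $N>1$. Let $R$ be the ring of endomorphisms of $J(X_0)$ over $\F_{q^d}$, and put $D=R\otimes\Q$. By Tate's theorem [22], $D$ is a central simple algebra of degree $d$ over $\Q(\pi)$, and for $\ell\ne p$ the ring $R\otimes\Z_\ell$ is the commutant of $\pi$ in $\End(T_\ell J(X_0))$.

By (a) and \eqref{frob} we have $\psi^d=(-1)^{d-1}\pi$. So $\psi$ commutes with $\pi$ and lies in $D$. By (b), its reduced characteristic polynomial is $T^d+(-1)^d\pi$, and hence its reduced norm is $\pi$. For $\ell\mid N$, let $\theta_\ell$ be an automorphism as in (c). Then $\psi\theta_\ell^{-1}$ is an element of $D\otimes\Q_\ell$ of reduced norm $1$, and
$$J(\alpha)^{-1}\circ\psi\theta_\ell^{-1}=\Phi\circ\theta_\ell^{-1}$$
is an isomorphism from $T_\ell J(X_0)$ onto $T_\ell J(X_1)$.

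The field $\Q(\pi)$ has a complex place. So by the strong approximation theorem [14, Theorem 7.12], the elements of reduced norm $1$ in $D$ are dense among those in $D\otimes\widehat{\Z}$. Choose $\beta\in D^\times$ which lies in $\psi\theta_\ell^{-1}(R\otimes\Z_\ell)^\times$ for each $\ell\mid N$, and in $(R\otimes\Z_r)^\times$ for every other prime $r$, including $p$. The quasi-isogeny $J(\alpha)$ is an isomorphism at all primes not dividing $N$. Therefore $J(\alpha)^{-1}\circ\beta$ and its inverse are integral at every prime, and it is an isomorphism from $J(X_0)$ to $J(X_1)$.
\end{proof}

\section{Construction of the curves}

We prove Theorems \ref{even} and \ref{many} together, and call them Case I and Case II. In each case we fix an elliptic curve $E$ over a finite field $\F_{q_0}$, a cyclic group $\mu$ of automorphisms of $E$ of order $m$, and a function $u:E\to E/\mu=\PP^1$. By a \emph{line} we mean a subgroup of order $\ell$ in $E[\ell]$.

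In Case I take $q_0=p$, $\ell=3$ and $d=2$. Let $E$ be $y^2=x^3-x$, let $\mu=\langle\iota\rangle$ have order $m=4$, and put $u=x^2$. Here $E$ is supersingular, with $\Phi^2=-p$ and $\Phi\iota=\iota^{-1}\Phi$. So $\Phi$ and $\iota$ generate a quaternion group on $E[3]$, whose quotient by $\pm1$ permutes the four lines simply transitively. Let $\Lambda_0$ be any line.

In Case II take $q_0=p^j$, with $j\equiv1\pmod d$ so large that the modular curve $Y_1(\ell)$ has a point over $\F_{q_0}$. This gives a curve $E$ with a rational point of order $\ell$. Let $\mu=\{\pm1\}$, $m=2$ and $u=x$. The eigenvalues of $\Phi$ on $E[\ell]$ are $1$ and $p$. Let $\Lambda_0$ be a line which is not an eigenline.

In both cases the lines $\Lambda_j=\Phi^j\Lambda_0$, for $0\le j<d$, lie in distinct $\mu$-orbits, and $\Lambda_d=\Lambda_0$. Let $F$ be the field of $m\ell$-th roots of unity, let $\sigma_p$ be its Frobenius automorphism at $p$, and let $F_0$ be the fixed field of $\sigma_p$. Then $[F:F_0]=d$, and $F_0$ is a totally imaginary subfield of $\Q(\zeta_\ell)$.

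Let $\delta$ be the $\ell$-division polynomial of $E$, with divisor $\sum_{T\in E[\ell]}(T)-\ell^2(O)$. For a nonzero rational function $h$, let $X$ be the cyclic cover of $E$ given by
$$w^\ell=\delta(P)^m\,h(u(\ell P)),\qquad P\in E.$$
We regard $E$ and $X$ as covers of $\PP^1$ through $P\mapsto u(\ell P)$. Define exponents $a_s\in\Z/\ell$ by
$$a_s={\rm ord}_s(h)\quad (s\ne\infty),\qquad a_\infty=1+{\rm ord}_\infty(h).$$
Their sum is $1$. At a point of $E$ above $s$, the right side of the equation has order congruent to $a_s$ times the ramification index. In particular $X\to E$ is ramified, so $X$ is connected.

The group $\mu$ acts on $X$, fixing $w$. For $T\in E[\ell]$ the function $\delta(P+T)/\delta(P)$ is an $\ell$-th power, so translation by $T$ lifts to $X$ by a formula independent of $h$. The lifts form a central extension $\Theta$ of $E[\ell]$ by the group $\langle\zeta\rangle$ of the cover $X\to E$. For $h=1$ the tame cover $X\to X/\Theta$ has exactly one branch point, so $\Theta$ is not abelian. Hence the commutator pairing on $E[\ell]$ is nondegenerate. The cover $X\to\PP^1$ is Galois with group
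$$G=\Theta\rtimes\mu,$$
of order prime to $p$. If $h$ is defined over an extension $\F_q$ of $\F_{q_0}$, then so is $X$. Let $\varphi$ be the automorphism of $G$ for $q=q_0$, and let $e$ be its order. We use only fields $\F_q$ of degree congruent to $1$ modulo $e$ over $\F_{q_0}$, so that $\varphi$ does not depend on $q$.

The element $-1\in\mu$ centralizes $\zeta$ and inverts $E[\ell]$. So each line $\Lambda$ has a unique lift to a subgroup $\widetilde\Lambda$ of order $\ell$ in $\Theta$ which is inverted by $-1$. Put
$$H_\Lambda=\widetilde\Lambda\rtimes\{\pm1\},\qquad K_\Lambda=H_\Lambda\times\langle\zeta\rangle,\qquad L_\Lambda=\Z[G/H_\Lambda]/\Z[G/K_\Lambda].$$
The curve $Z_\Lambda=X/K_\Lambda=(E/\Lambda)/\{\pm1\}$ has genus zero and degree $m\ell/2$ over $\PP^1$. The curve $C_\Lambda=X/H_\Lambda$ is a cyclic cover of $Z_\Lambda$ of degree $\ell$, and its pullback to $E$ is $X$. So $C_\Lambda$ has an equation $v^\ell=f$ with
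\begin{equation}\label{exp}
{\rm ord}_b(f)\equiv e_b\,a_s\pmod\ell,
\end{equation}
where $b\in Z_\Lambda$ lies above $s$ with ramification index $e_b$. We shall apply Theorem \ref{crit} with $N=\ell$ and $X_j=C_{\Lambda_j}$.

\begin{lemma}\label{group}
{\rm (i)} The field $F$ acts on $L_\Lambda\otimes\Q$ through the centre of $\Q[G]$, and $\varphi$ induces $\sigma_p$ on $F$. The eigenspaces $U_\sigma$, indexed by the embeddings $\sigma$ of $F$, are irreducible representations of $G$ of dimension $\ell$. The element $-1\in\mu$ has trace $1$ on $U_\sigma$. In Case I, $\iota$ has eigenvalues $1,-1,\sigma(i)$.

{\rm (ii)} There is an isomorphism $\alpha:L_{\Lambda_1}[1/\ell]\to L_{\Lambda_0}[1/\ell]$ which satisfies condition {\rm (a)} of Theorem \ref{crit}.
\end{lemma}

\begin{proof}
Over $\overline{\Q}$, the module $L_\Lambda$ is the sum of the representations induced from the nontrivial characters of $K_\Lambda/H_\Lambda$. Induce such a character first to $\Theta\rtimes\{\pm1\}$. The result is the irreducible representation of $\Theta$ with the given central character, and $-1$ permutes a basis of it with one fixed point. This proves (i) in Case II, since $\varphi(\zeta)=\zeta^p$.

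In Case I this representation is stable under $\iota$, and induces the sum of its two extensions to $G$. On an extension $U$, the eigenvalues of $\iota^2$ are $1,1,-1$. The space $\End(U)$ has a basis indexed by $E[3]$, on which $\iota$ has only the fixed point $O$; so the trace of $\iota$ on $U$ has absolute value $1$. Its eigenvalues are therefore $1,-1,\pm i$, and the two extensions give the two signs. The class of $\iota$ has nine elements, and its sum acts on $U$ as $\pm3i$. This class sum and $\zeta$ generate $F$. Since $\varphi(\zeta)=\zeta$ and $\varphi(\iota)=\iota^{-1}$, we have (i).

For distinct lines define a $G$-map $t_{\Lambda',\Lambda}:L_\Lambda\to L_{\Lambda'}$ by
$$\gamma H_\Lambda\longmapsto\sum_{x\in\widetilde\Lambda}\gamma xH_{\Lambda'}.$$
The composite $t_{\Lambda,\Lambda'}t_{\Lambda',\Lambda}$ sends $H_\Lambda$ to the sum of the cosets $xyH_\Lambda$ with $x\in\widetilde\Lambda$ and $y\in\widetilde\Lambda'$. For $y\ne1$ the sum over $x$ is $\sum_j y\zeta^jH_\Lambda$, which is zero in $L_\Lambda$. Hence
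$$t_{\Lambda,\Lambda'}\,t_{\Lambda',\Lambda}=\ell.$$
Conjugation by $\varphi$ takes $t_{\Lambda',\Lambda}$ to $t_{\Phi\Lambda',\Phi\Lambda}$. In Case I, $t=t_{\Lambda_0,\Lambda_1}$ therefore satisfies $(t\varphi)^2=3\varphi^2$, and we take $\alpha=(\zeta-\zeta^{-1})^{-1}t$. In Case II, let $\Lambda$ be an eigenline of $\Phi$, put $t_j=t_{\Lambda_j,\Lambda}$, and take $\alpha=t_0t_1^{-1}$. Then $\alpha\varphi=t_0\varphi t_0^{-1}$, whose $d$-th power is $\varphi^d$.
\end{proof}

We now choose $h$. Let $z_1,\dots,z_n$ be distinct points of $\A^1$ over which $u$ is unramified. In Case II put
$$h=\prod_{j=1}^n(z_j-u)^{\epsilon_j},\qquad \epsilon_j=(-1)^{j-1}.$$
Then $a_\infty=0$. By \eqref{exp} there are $n\ell$ branch points on $Z_\Lambda$, so $C_\Lambda$ has genus $g=(\ell-1)(n\ell-2)/2$.

In Case I put
$$h=u^{a_0}(u-1)^{a_1}\prod_{j=1}^n(z_j-u)^{\epsilon_j},\qquad \epsilon_j=\pm1,\quad\epsilon_{2j-1}=\epsilon_{2j},$$
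with exponents of one of the following three types.
$$
\begin{array}{c|ccc|c|c}
\text{type}&a_0&a_1&a_\infty&n&g\\ \hline
A&0&0&0&\ge2&6n-2\\
B&-\epsilon_1&0&\ne0&\ge1&6n+2\\
C&-\epsilon_1&\epsilon_1&\ne0&\ge1&6n+6
\end{array}
$$
For type $A$ we choose the signs so that $\sum\epsilon_j\equiv1\pmod3$. For types $B$ and $C$, if a choice of signs gives $a_\infty=0$, then the opposite choice does not. The ramification indices of $Z_\Lambda\to\PP^1$ are $(4,2)$ above $0$ and $\infty$, and $(2,2,1,1)$ above $1$. The last column follows from this and \eqref{exp}, as a cyclic cubic cover of genus $g$ has $g+2$ branch points. Every even $g\ge8$ occurs in the table.

\section{Monodromy of the families}

Work over $\Fb$, fix $z_2,\dots,z_n$, and let $z=z_1$ vary. Let $r\ne p$ be a prime. Regard $U_\sigma$ as a $\overline{\Q}_r$-local system on an open subset of $\PP^1$, extended to $\PP^1$ by direct image. Since $Z_\Lambda$ has genus zero,
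$$H^1(C_\Lambda,\overline{\Q}_r)=\bigoplus_\sigma M_\sigma,\qquad M_\sigma=H^1(\PP^1,U_\sigma).$$
The $M_\sigma$ are the eigenspaces of $F$, and $M_{\bar\sigma}$ is dual to $M_\sigma$. Their dimension $k$ is $g/2$ in Case I and $n\ell-2$ in Case II, so $k\ge4$. By a monodromy group we mean the Zariski closure of the image of the geometric fundamental group. Its identity component is semisimple [5, 3.4.13].

\begin{lemma}\label{big}
The identity component of the monodromy group of the family $C_\Lambda$ is $\prod\SL(M_\sigma)$, where $\sigma$ runs over the embeddings of $F$ up to complex conjugation.
\end{lemma}

\begin{proof}
We use three known results.

(1) (Katz [9, \S\S2.8, 2.9, 3.3].) Let $\cL$ be an irreducible tame local system of rank at least $2$ on an open subset of $\A^1$, and let $\chi$ be a nontrivial Kummer character. The spaces $H^1(\PP^1,\cL\otimes\chi(z-u))$, with coefficients extended by direct image, form an irreducible tame local system $M$ on the same open set. For the inertia group $I$ at a finite point, $M/M^I\cong(\cL/\cL^I)\otimes\chi$.

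(2) (Serre [18, Proposition 5].) Suppose that a connected irreducible subgroup of $\GL(M)$ contains a cocharacter with weights $0$ and $1$, of coprime positive multiplicities. Then it is $\GL(M)$.

(3) (Kazhdan--Margulis, Gabber, Beukers--Heckman; see [8, Chapter 1].) Let $\dim M\ge3$. A semisimple Lie algebra which acts irreducibly on $M$ and is normalized by a pseudo-reflection $\gamma$ is $\mathfrak{sl}(M)$, $\mathfrak{so}(M)$ or $\mathfrak{sp}(M)$. The second case requires $\det\gamma=-1$, and the third requires $\det\gamma=1$.

Multiplying $h$ by a function twists $U_\sigma$ by the Kummer character of that function. So $M=M_\sigma$ has the form (1), where $\cL$ is the local system $U_\sigma$ for the function $h/(z-u)^{\epsilon_1}$. A generator of inertia at a finite point $s\neq z$ is the product of $\zeta^{a_s}$ and a conjugate of an element of the Sylow subgroup $\mu$, whose order is the ramification index of $E$ above $s$. Let $\lambda$ be the value of $\chi$ on this generator. It is the primitive $\ell$-th root of unity by which $\zeta^{\epsilon_1}$ acts on $U_\sigma$.

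From (1) and Lemma \ref{group} we read off the local monodromy of $M$. At $z_j$ it is unipotent and nontrivial if $\epsilon_j=-\epsilon_1$. Otherwise it is semisimple, with the eigenvalue $\lambda^2$ repeated $\ell$ times; here and below all eigenvalues not listed are $1$. In Case II, at each of the three finite branch points of $u$, it is semisimple with the eigenvalue $-\lambda$ repeated $(\ell-1)/2$ times. In Case I, with $i$ a square root of $-1$ depending on $\sigma$, it is as follows.
$$
\begin{array}{c|c|c}
\text{type}&\text{at }0&\text{at }1\\ \hline
A&-\lambda,\ i\lambda&-\lambda\\
B&-1,\ i,\ \text{one unipotent block of size }2&-\lambda\\
C&-1,\ i,\ \text{one unipotent block of size }2&\lambda^2,\ \lambda^2,\ -\lambda^2
\end{array}
$$
Let $\cG$ be the monodromy group of $M$, with Lie algebra $\fg$. Since $\A^1$ has no nontrivial tame covers, $\cG$ is generated as an algebraic group by the conjugates of these local monodromies. We first show that $\fg=\mathfrak{sl}(M)$.

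In Case II, let $\cN$ be the identity component of the normalizer of $\fg$ in $\GL(M)$. It contains the unipotent elements of $\cG$. Let $\gamma\in\cG$ be semisimple with two eigenvalues $1$ and $\nu$, where $\nu^2\ne1$. Then ${\rm Ad}(\gamma)$ has the same three eigenspaces on $\End(M)$ as the one-parameter group obtained by letting $\nu$ vary. So this group normalizes $\fg$, and lies in $\cN$. It follows that $\cG\subset\cN$, so $\cN$ is irreducible. The point $z_3$ gives a cocharacter of $\cN$ with multiplicities $\ell$ and $k-\ell$, which are coprime. By (2), $\cN=\GL(M)$. As $\fg$ contains a nonzero nilpotent element, it is $\mathfrak{sl}(M)$.

In Case I, we claim that $\cG$ is primitive. Suppose that it permutes a decomposition of $M$ into blocks of dimension $b$. An element which permutes $c>1$ of the blocks cyclically has among its eigenvalues, counted with multiplicity, $b$ cosets of the group of $c$-th roots of unity. In type $A$ no local monodromy listed has such a coset. In types $B$ and $C$ each has at most one, while $b\ge2$ because $\cG$ contains a nontrivial unipotent element. So $\cG$ preserves every block, and the claim follows from irreducibility.

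Thus $\cG^0$ acts isotypically, and $\cG$ preserves a tensor decomposition $M'\otimes M''$ with $\cG^0$ irreducible on $M'$ and trivial on $M''$. By the table, $\cG$ contains a pseudo-reflection, so one factor has dimension one. Hence either $\fg$ is irreducible or $\cG$ is finite.

In types $B$ and $C$ the group $\cG$ is clearly infinite. In type $A$ it contains a pseudo-reflection of order $6$. Two such elements of a finite linear group commute, since the elements of order $6$ in a finite subgroup of ${\rm PGL}_2$ lie in one torus. A finite $\cG$ would therefore have a nonscalar abelian normal subgroup, contrary to primitivity. So $\fg$ is irreducible. In types $A$ and $B$ we have a pseudo-reflection of determinant $-\lambda$. In type $C$, the fourth power of the monodromy at $0$ and the cube of that at $1$ are pseudo-reflections of determinants $1$ and $-1$. By (3), $\fg=\mathfrak{sl}(M)$.

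Finally, suppose that the identity component for $\bigoplus M_\sigma$ is smaller than the product. By Goursat's lemma, there are $\sigma\ne\tau$ such that $M_\sigma$ and $M_\tau$ are isomorphic representations of the Lie algebra. They then differ by a character of the fundamental group. In the local monodromy at each finite branch point of $u$, the eigenvalue $1$ has larger multiplicity than any other, so the character is trivial there. But the remaining eigenvalues at these points determine $\lambda$, and in Case I also $i$. So $\sigma=\tau$, a contradiction.
\end{proof}

\begin{lemma}\label{distinct}
If $\Lambda$ and $\Lambda'$ lie in distinct $\mu$-orbits, then $C_\Lambda$ and $C_{\Lambda'}$ are not isomorphic over the algebraic closure of $\Fb(z)$.
\end{lemma}

\begin{proof}
Let $f$ be an isomorphism, and identify the cohomology of the two curves by $t_{\Lambda',\Lambda}$. Then $f^*$ commutes with an open subgroup of the fundamental group. By Lemma \ref{big}, the $M_\sigma$ are irreducible and pairwise non-isomorphic under such a subgroup, so $f^*$ is a scalar on each of them. Hence $f^*$ commutes with $\zeta$ and with the whole fundamental group. An isomorphism of curves of genus at least $2$ is determined by its effect on $H^1$. So $f$ is defined over $\Fb(z)$, and it induces an isomorphism $\bar f:Z_\Lambda\to Z_{\Lambda'}$ over $\Fb(z)$ which matches the branch points.

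The branch points above $z$ form a single closed point of degree $m\ell/2>1$. The others are defined over $\Fb$, and there are at least three of them. So $\bar f$ is defined over $\Fb$. It carries the fibre above the generic point $z$ to the fibre above $z$, and is therefore an isomorphism of covers of $\PP^1$. Thus $K_\Lambda$ and $K_{\Lambda'}$ are conjugate in $G$, which puts $\Lambda$ and $\Lambda'$ in the same $\mu$-orbit.
\end{proof}

\section{Simplicity of the Jacobians}

We now let all the $z_j$ vary, over a smooth geometrically connected variety $B$ defined over $\F_{q_0}$. In Case II, $B$ is the open set of admissible $(z_1,\dots,z_n)$ in $\A^n$.

In Case I, let $E'$ be the quadratic twist of $E$ over $\F_{p^2}$. We take for $B$ an open subset of the product of $\lfloor n/2\rfloor$ copies of the Weil restriction of $E'$ to $\F_p$, and of one copy of $\A^1$ if $n$ is odd. The $j$-th copy of the Weil restriction gives $z_{2j-1}=u(3P_j)$ and its conjugate $z_{2j}$, and the factor $\A^1$ gives $z_n$. Our $q$ are odd powers of $p$, so a point of $B(\F_q)$ has $\Phi^2P_j=-P_j$ and $z_{2j}=z_{2j-1}^q$. Since $\epsilon_{2j-1}=\epsilon_{2j}$, the function $h$ is defined over $\F_q$.

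Over $\Fb$, the variety $B$ maps dominantly and with finite degree to the space of all $(z_1,\dots,z_n)$. Its monodromy commutes with $F$ and preserves the cup product. So the conclusion of Lemma \ref{big} holds for the family over $B$. The locus where two families of curves of genus at least $2$ have isomorphic fibres is closed. By Lemma \ref{distinct} we may therefore shrink $B$ so that $X_0,\dots,X_{d-1}$ are pairwise non-isomorphic at every point of $B(\Fb)$.

\begin{lemma}\label{point}
There is a closed point of $B$, of degree congruent to $1$ modulo $e$, at which $\Q[\pi]$ is a field of degree $2g/d$ containing $F_0$, and $\Q[\pi^j]=\Q[\pi]$ for all $j\ge1$.
\end{lemma}

\begin{proof}
At any point of such a degree, $\psi$ commutes with $\pi$ and acts on $F$ by $\sigma_p$. So the characteristic polynomial $P$ of $\pi$ over $F$, which has degree $k$, lies in $F_0[T]$. Let $\kappa$ be a positive integer divisible by the orders of all roots of unity of degree at most $(2g)^2$. It suffices to arrange that
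\begin{enumerate}
\item[($*$)] $P$ is irreducible over $F_0$, and the $2g/d$ roots of the conjugates of $P$ have distinct $\kappa$-th powers.
\end{enumerate}
Indeed, $F_0[\pi]$ is then a field of degree $2g/d$. No ratio of two of these roots is a root of unity, so every $\pi^j$ has $2g/d$ distinct eigenvalues and generates this field.

Let $r$ be a large prime which splits completely in $F$, and write $M_\sigma$ now for the eigenspaces of $F$ in the rational $r$-adic Tate module of $J(X_0)$. Cadoret, Hui and Tamagawa [2] proved that, for a smooth proper family and all large $r$, the image of the geometric fundamental group contains the image of a hyperspecial subgroup of the simply connected cover of the connected monodromy group. Here this says that the image meets $\prod\SL(M_\sigma)$ in $\Gamma=\prod\SL(T_\sigma)$, for certain $\Z_r$-lattices $T_\sigma\subset M_\sigma$.

Let $\gamma\in\pi_1(B)$ have degree congruent to $1$ modulo $e$. It acts on the rational Tate module of $J(X)$, normalizing $G$ through $\varphi$, and so carries the part belonging to $X_0$ to that belonging to $X_1$. Put
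$$\psi_\gamma=J(\alpha)\circ\gamma,\qquad \pi_\gamma=\gamma^d=(-1)^{d-1}\psi_\gamma^d.$$
When $\gamma$ is the Frobenius at a closed point, these are $\psi$ and $\pi$. The operator $\pi_\gamma$ normalizes $\Gamma$ and lies in a compact group, so it preserves each $T_\sigma$.

The operator $\psi_\gamma$ permutes the $M_\sigma$ in cycles of length $d$, and no cycle contains both $\sigma$ and $\bar\sigma$. Choose a set $S$ of representatives of the embeddings modulo $\sigma_p$ and complex conjugation. Multiply $\gamma$ on the right by a geometric element which acts as $(x_\sigma)\in\Gamma$, with $x_\sigma=1$ outside $S$. For $\sigma\in S$, this replaces $\pi_\gamma|M_\sigma$ by $(\pi_\gamma|M_\sigma)\,x_\sigma$. So these restrictions can be chosen independently in $\GL(T_\sigma)$, subject only to having fixed determinants. The eigenvalues on $M_{\bar\sigma}$ are those on $M_\sigma$, inverted and multiplied by a fixed constant.

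The field $\F_{r^k}$ has a generator over $\F_r$ of any prescribed nonzero norm. So on a nonempty open set of choices, one of the characteristic polynomials is irreducible over $\Q_r$. The condition on $\kappa$-th powers is Zariski open, and nonempty because $k\ge3$. Both conditions thus hold on a nonempty open subset of $\pi_1(B)$. By the Chebotarev density theorem this set contains a Frobenius element, and ($*$) holds at the corresponding point.
\end{proof}

Fix such a point, with residue field $\F_q$, and put $J=J(X_0)$.

\begin{lemma}\label{simple}
The Jacobian $J$ is simple over $\Fb$, and condition {\rm (b)} of Theorem \ref{crit} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{point} and Tate's theorem, the endomorphism algebra $D$ of $J$ over $\Fb$ is central simple of degree $d$ over $\Q(\pi)$. As $d$ is prime, $D$ is either a division algebra or a matrix algebra over $\Q(\pi)$. In the second case $J$ is isogenous to a $d$-th power, compatibly with the action of $F_0$. Then, for a prime $\mathfrak p$ of $F_0$ above $p$, the dimension of the $p$-divisible group $J[\mathfrak p^\infty]$ is a multiple of $d$. We show that it is not.

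For a cyclic cover $v^\ell=f$ of the line, the eigenspaces of $\zeta$ on the regular differentials have dimensions
$$n(c)=-1+\sum_b\Big\{\frac{c\,{\rm ord}_b(f)}{\ell}\Big\},\qquad c\in(\Z/\ell)^\times,$$
where braces denote the fractional part. Since $F_0$ is the decomposition field of $p$ in $\Q(\zeta_\ell)$, the dimension of $J[\mathfrak p^\infty]$ is the sum of the $n(c)$ over a coset of $\langle p\rangle$. We compute this from \eqref{exp}.

In Case I the coset has one element. The six points above each $z_j$ contribute $2$ or $4$ to $n(c)$, and those above $1$ contribute $0$ or $2$. The fibres above $0$ and $\infty$ contribute $0$ each in type $A$, and $1$ each in types $B$ and $C$. So $n(c)$ is odd.

In Case II we have $n(c)=c-1+(n-1)\ell/2$ for $0<c<\ell$. The $d$ elements $c$ of a coset have sum $\ell s$ for an integer $s$ with $0<s<d$. So the dimension is congruent to $\ell s$ modulo $d$, and is not a multiple of $d$.

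Thus $D$ is a division algebra, and $J$ is simple. The element $\psi$ does not commute with $F$, so it is not central. It therefore generates a field of degree $d$ over $\Q(\pi)$. Finally, $\Q(\pi)$ is totally imaginary because it contains $F_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{even} and \ref{many}]
The curves $X_0,\dots,X_{d-1}$ have the required genus, they are pairwise non-isomorphic, and $J$ is simple. By Lemmas \ref{group} and \ref{simple}, it remains only to verify condition (c) of Theorem \ref{crit}.

The Tate module $T=T_\ell J$ is free over $\Z_\ell[\zeta]$, and $\pi$ commutes with $\zeta$. We have $T/(1-\zeta)T\cong J[1-\zeta]$. As for any cyclic cover of the line of degree $\ell$, this group is generated by the differences of the ramification points. So it is a subquotient of the permutation module on the branch points in $Z_{\Lambda_0}$.

In Case II the cover $E\to\PP^1$ is Galois over $\F_{q^d}$, with group of order $2\ell^2$, and the $z_j$ are rational. So $\pi$ permutes the branch points with order dividing $2\ell^2$. The closure of $\langle\pi\rangle$ in $\GL(T)$ then has order prime to $d$, and contains a $d$-th root of $\pi$. This gives (c).

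In Case I, $\pi$ acts on the branch points through $\Phi^2=-q$ on $E$. This commutes with $\iota$ and is $-1$ on $E[6]$. So $\pi$ fixes all points of $Z_{\Lambda_0}$ above $0$, $1$ and $\infty$. Since $\Phi^2P_j=-P_j$, it also fixes all points above $z_{2j-1}$ and $z_{2j}$.

If $n$ is odd, let $Q\in E$ lie above the rational point $z_n$. Then $\Phi Q\in\iota^jQ+E[3]$ for some $j$, and hence $\Phi^2Q=Q+T_0$ with $T_0\in E[3]$. The fibre of $Z_{\Lambda_0}$ consists of two triples, the images of $Q+E[3]$ and $\iota Q+E[3]$. On each triple $\pi$ acts by an affine map with linear part $-1$, that is, by a transposition.

In all cases $\pi$ acts on the branch points as a product of at most two disjoint transpositions. So $T=T^+\oplus T^-$, where the eigenvalues of $\pi$ on $T^\pm$ are congruent to $\pm1$, and $T^-$ has rank at most $2$ over $\Z_3[\zeta]$. On $T^+$, the operator $\pi$ has a square root in $\Z_3[\pi]$, and this has determinant $\pi$. If $T^-\ne0$, then $T^-\otimes\Q$ is free of rank $2$ over a factor of $\Q(\pi)\otimes\Q_3$ which contains $\Q_3(\zeta)$. That factor must equal $\Q_3(\zeta)$. So $\pi$ acts on $T^-\cong\Z_3[\zeta]^2$ as a unit $\eta$ of $\Z_3[\zeta]$, and ${\rm diag}(\eta,1)$ has determinant $\pi$. This gives (c), and completes the proof.
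\end{proof}

\vspace{4mm}
\noindent{\bf Remark 1:}
Our subgroups $H_0$ and $H_1$ do not satisfy the hypothesis of [15], even over $\Q$, since the nontrivial elements of $\widetilde\Lambda_0$ are not conjugate to elements of $H_1$. Both the passage to the quotient by $\Z[G/K]$ and the inversion of $\ell$ are used in Lemma \ref{group}.

\vspace{4mm}
\noindent{\bf Remark 2:}
The curves have simple equations. Write the map $Z_\Lambda\to\PP^1$ as a quotient $A_\Lambda(x)/B_\Lambda(x)$ of coprime polynomials. In Case II this is the effect of the dual isogeny $E/\Lambda\to E$ on $x$-coordinates, and in Case I it is the square of that function. By \eqref{exp}, $C_\Lambda$ is given by
$$v^\ell=B_\Lambda(x)\,h\big(A_\Lambda(x)/B_\Lambda(x)\big).$$
Since $B$ can be shrunk at will, the parameters at which the Jacobians are simple and isomorphic are Zariski dense in $B$.

\vspace{4mm}
\noindent{\bf Remark 3:}
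One would like to have non-isomorphic curves with the same simple Jacobian in every genus $g\ge2$ and every characteristic, and we have not proved this. We do not treat $p=2$, we obtain all even $g\ge8$ only for $p\equiv7\pmod{12}$, and our genera are all composite. The number of curves in Theorem \ref{many} grows only together with the genus. So the theorem does not answer Rotger's question [16] about arbitrarily large sets in a fixed even genus.

\vspace{1cm}

{\bf \Large Bibliography}

\vspace{5mm}

[1] D. Arapura, J. Katz, D. B. McReynolds, P. Solapurkar: {\it Integral Gassman equivalence of algebraic and hyperbolic manifolds}, Math. Z. 291 (2019) 179--194.

[2] A. Cadoret, C.-Y. Hui, A. Tamagawa: {\it Geometric monodromy -- semisimplicity and maximality}, Annals of Math. 186 (2017) 205--236.

[3] N. Chavdarov: {\it The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997) 151--180.

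[4] C. Ciliberto, G. van der Geer: {\it Non-isomorphic curves of genus four with isomorphic (non-polarized) Jacobians}, Contemp. Math. 162 (1994) 129--133.

[5] P. Deligne: {\it La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980) 137--252.

[6] E. Howe: {\it Constructing distinct curves with isomorphic Jacobians}, J. Number Theory 56 (1996) 381--390.

[7] E. Howe: {\it Infinite families of pairs of curves over $\Q$ with isomorphic Jacobians}, J. London Math. Soc. 72 (2005) 327--350.

[8] N. Katz: {\it Exponential sums and differential equations}, Annals of Math. Studies 124, Princeton, 1990.

[9] N. Katz: {\it Rigid local systems}, Annals of Math. Studies 139, Princeton, 1996.

[10] A. Konstantinou, A. Morgan: {\it On Galois covers of curves and arithmetic of Jacobians}, arXiv:2407.18258.

[11] H. Lange: {\it Abelian varieties with several principal polarizations}, Duke Math. J. 55 (1987) 617--628.

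[12] J.-F. Mestre: {\it Familles de courbes hyperelliptiques \`a multiplications r\'eelles}, Progr. Math. 89 (1991) 193--208.

[13] J.-F. Mestre: {\it Couples de jacobiennes isog\`enes de courbes hyperelliptiques de genre arbitraire}, arXiv:0902.3470.

[14] V. Platonov, A. Rapinchuk: {\it Algebraic groups and number theory}, Academic Press, 1994.

[15] D. Prasad: {\it A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, arXiv:1409.3173 (2014 version).

[16] V. Rotger: {\it Quaternions, polarizations and class numbers}, arXiv:math/0211120.

[17] L. L. Scott: {\it Integral equivalence of permutation representations}, Group theory (Granville, OH, 1992), World Scientific, 1993, 262--274.

[18] J.-P. Serre: {\it Sur les groupes de Galois attach\'es aux groupes $p$-divisibles}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 118--131.

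[19] T. Shioda: {\it Supersingular K3 surfaces}, Lecture Notes in Math. 732 (1979) 564--591.

[20] B. Smith: {\it Families of explicit isogenies of hyperelliptic Jacobians}, arXiv:0909.5406.

[21] A. V. Sutherland: {\it Stronger arithmetic equivalence}, Discrete Analysis (2021), Paper No. 23.

[22] J. Tate: {\it Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966) 134--144.

\end{document}
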